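\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ber}{\mathrm{Bernoulli}}
\newcommand{\mmse}{\mathsf{MMSE}}

\begin{document}

\title{A Short Proof of Minimum MS. E. Gerber's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
Ordentlich and Shayevitz showed that a binary vector that is hard to predict in mean square has large entropy after passing through a binary symmetric channel. We give a short, self-contained proof of their theorem, including the case of equality. It uses one second derivative and one chain rule, taken over the input bits. Neither the power series of the entropy function nor the comparison between noisy and clean prediction is needed. The same argument yields a stronger bound, in which the order of prediction may depend on the data.
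\end{abstract}

\section{Introduction}
\label{sec:intro}

A binary symmetric channel (BSC) maps a random vector $\bX\in\{0,1\}^n$ to $\bY=\bX\oplus\bZ$, where the noise $\bZ$ is i.i.d.\ $\Ber(\alpha)$ and independent of $\bX$. The classical estimate on its output entropy is Mrs.\ Gerber's Lemma~\cite{wz73},
\begin{align}
H(\bY)\geq n\,h\left(\alpha*h^{-1}\left(H(\bX)/n\right)\right).\nonumber
\end{align}
Throughout, logarithms are to base $2$, $h(t)\triangleq-t\log t-(1-t)\log(1-t)$, the inverse $h^{-1}$ takes values in $[0,\tfrac12]$, and $\alpha*p\triangleq(1-p)\alpha+p(1-\alpha)$.

Later bounds replace $H(\bX)$ by other features of the input, see~\cite{os15,sam16,ord16,eos24}. The one that concerns us, due to Ordentlich and Shayevitz~\cite{os15}, uses the minimum mean squared error (MMSE) accumulated when the input bits are predicted one at a time, in the least favorable order:
\begin{align}
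\overline{\mmse}(\bX)\triangleq\max_{\pi}\sum_{i=1}^n\Expt\,\Var\left(X_{\pi(i)}|X_{\pi(1)},\ldots,X_{\pi(i-1)}\right),\label{eq:def}
\end{align}
where $\pi$ ranges over the permutations of $\{1,\ldots,n\}$.

\begin{theorem}[Ordentlich and Shayevitz]\label{thm:main}
For every input $\bX$ and every $\alpha\in[0,1]$,
\begin{align}
\frac1n H(\bY)\geq h(\alpha)+\left(1-h(\alpha)\right)\frac{4\,\overline{\mmse}(\bX)}{n}.\label{eq:main}
\end{align}
For $\alpha\notin\{0,\tfrac12,1\}$, equality holds exactly when $X_1,\ldots,X_n$ are independent and each $\Pr(X_i=1)$ lies in $\{0,\tfrac12,1\}$.
\end{theorem}

The statement in~\cite{os15} does not set apart the values $\alpha\in\{0,\tfrac12,1\}$, but at these values there are further cases of equality. Remark~\ref{rem:degenerate} lists them all.

Our starting point is that~\eqref{eq:main} can be read as a bound on mutual information,
\begin{align}
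I(\bX;\bY)\geq 4\left(1-h(\alpha)\right)\overline{\mmse}(\bX).\nonumber
\end{align}
In this form the left-hand side can be expanded along the \emph{input}, which produces exactly the conditioning that appears in~\eqref{eq:def}. What is left is the case of one bit. There, the gap between the two sides is a convex function of $\alpha$ that is symmetric about $\tfrac12$ and vanishes at $\tfrac12$.

Section~\ref{sec:proofs} contains the entire proof. Section~\ref{sec:extensions} observes that it also covers data-dependent orders. Section~\ref{sec:comparison} compares it with the proof in~\cite{os15} and gives the sources of its ingredients.

\section{Proofs}
\label{sec:proofs}

We treat a single bit first.

\begin{lemma}\label{lem:bit}
For all $p,\alpha\in[0,1]$,
\begin{align}
\Delta(\alpha)\triangleq h(\alpha*p)-h(\alpha)-4p(1-p)\left(1-h(\alpha)\right)\geq0.\nonumber
\end{align}
For $\alpha\neq\tfrac12$, equality holds exactly when $p\in\{0,\tfrac12,1\}$.
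\end{lemma}

\begin{proof}
If $p\in\{0,\tfrac12,1\}$ then $\Delta\equiv0$, so fix any other $p$. Since $\alpha*p$ has slope $1-2p$ in $\alpha$, and $1-4p(1-p)=(1-2p)^2$,
\begin{align}
\Delta''(\alpha)=(1-2p)^2\left(h''(\alpha*p)-h''(\alpha)\right).\label{eq:second}
\end{align}
This is positive for $\alpha\notin\{0,\tfrac12,1\}$, because $\alpha*p$ lies strictly between $\alpha$ and $1-\alpha$, and $h''(t)=-\frac{\log e}{t(1-t)}$ increases as $t$ moves toward $\tfrac12$. So the continuous function $\Delta$ is strictly convex on $[0,1]$. It is symmetric about $\tfrac12$, hence its unique minimum is $\Delta(\tfrac12)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the coordinates so that the identity attains the maximum in~\eqref{eq:def}. Write $X^i\triangleq(X_1,\ldots,X_i)$ and $P_i\triangleq\Pr(X_i=1|X^{i-1})$. Since $H(\bY)-nh(\alpha)=I(\bX;\bY)$, the chain rule gives
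\begin{align}
H(\bY)-nh(\alpha)&=\sum_{i=1}^n I(X_i;\bY|X^{i-1})\nonumber\\
&\geq\sum_{i=1}^n I(X_i;Y_i|X^{i-1})\label{eq:drop}\\
&=\sum_{i=1}^n\Expt\left[h(\alpha*P_i)-h(\alpha)\right]\nonumber\\
&\geq4\left(1-h(\alpha)\right)\sum_{i=1}^n\Expt\left[P_i(1-P_i)\right],\label{eq:bit}
\end{align}
where~\eqref{eq:bit} is Lemma~\ref{lem:bit}. This proves~\eqref{eq:main}.

Now let $\alpha\notin\{0,\tfrac12,1\}$. If the input bits are independent, then~\eqref{eq:drop} is tight and $P_i=\Pr(X_i=1)$, so Lemma~\ref{lem:bit} gives the stated condition for equality. It remains to show that tightness in~\eqref{eq:drop} forces independence.

Tightness means that $I(X_i;\bY|X^{i-1},Y_i)=0$ for all $i$. Hence, for $j>i$ and $x^i$ in the support of $X^i$, the quantity
\begin{align}
\Pr(Y_j=1|X^i=x^i,Y_i=0)=\alpha*\Pr(X_j=1|X^i=x^i)\nonumber
\end{align}
does not depend on $x_i$. (The conditioning event has positive probability because $0<\alpha<1$.) As $t\mapsto\alpha*t$ is injective, $\Pr(X_j=1|X^i)=\Pr(X_j=1|X^{i-1})$. Taking $i=j-1,\ldots,1$ yields $P_j=\Pr(X_j=1)$ for every $j$, which is independence.
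\end{proof}

\begin{remark}\label{rem:degenerate}
At $\alpha=\tfrac12$ both sides of~\eqref{eq:main} equal $1$ for every input. At $\alpha\in\{0,1\}$ the bit $Y_i$ determines $X_i$, so~\eqref{eq:drop} is tight in every order. By Lemma~\ref{lem:bit}, equality in~\eqref{eq:main} then holds exactly when, in some order, every $P_i$ lies in $\{0,\tfrac12,1\}$ almost surely. This allows dependent inputs, such as two copies of one fair bit.
\end{remark}

\section{Extensions}
\label{sec:extensions}

Because the chain rule above conditions only on input bits, those bits may also decide which coordinate comes next. Following the literature on scanning and prediction~\cite{cmw}, call $\sigma$ a \emph{scan} if it visits every coordinate once, and its $i$th position $\sigma(i)$ is a function of the bits already read, $U_{i-1}\triangleq(X_{\sigma(1)},\ldots,X_{\sigma(i-1)})$. Put
\begin{align}
\mmse_\sigma(\bX)\triangleq\sum_{i=1}^n\Expt\,\Var\left(X_{\sigma(i)}|U_{i-1}\right).\nonumber
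\end{align}

\begin{theorem}\label{thm:scan}
For every scan $\sigma$, inequality~\eqref{eq:main} remains true with $\mmse_\sigma(\bX)$ in place of $\overline{\mmse}(\bX)$.
\end{theorem}

\begin{proof}
The vectors $U_n$ and $\bX$ determine each other, so $I(\bX;\bY)=\sum_i I(X_{\sigma(i)};\bY|U_{i-1})$. Given $U_{i-1}$, the index $\sigma(i)$ is fixed, and $\bZ$ is still i.i.d.\ $\Ber(\alpha)$ and independent of $\bX$. Steps~\eqref{eq:drop} and~\eqref{eq:bit} therefore apply, with $Y_{\sigma(i)}$ in place of $Y_i$ and $P_i=\Pr(X_{\sigma(i)}=1|U_{i-1})$.
\end{proof}

The gain can be strict. Let $X_1,A,B$ be independent fair bits, and let $(X_2,X_3)$ equal $(A,AB)$ if $X_1=0$ and $(AB,A)$ if $X_1=1$. The scan that reads $X_1$, then $A$, then the product $AB$ has $4\,\mmse_\sigma(\bX)=\tfrac52=H(\bX)$. A fixed order that starts with $X_2$ or $X_3$ has $P_1=\tfrac38$, and one that starts with $X_1$ has $P_2=\tfrac14$ with probability $\tfrac12$. Remark~\ref{rem:degenerate}, at $\alpha=0$, thus gives $4\,\overline{\mmse}(\bX)<\tfrac52$.

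\section{Comparison with the Original Proof}
\label{sec:comparison}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite[Sec.~II]{os15} (we refer to the arXiv version). It has three stages.
\begin{enumerate}
\item A scalar bound with side information is obtained by expanding $h$ in an infinite series about $\tfrac12$, bounding each term, and summing the series again.
\item This bound is applied along the chain rule for the \emph{output} entropy. The result involves the errors in predicting $X_i$ from the noisy past $Y^{i-1}$.
\item A separate estimation argument converts these into the errors in~\eqref{eq:def}. It reveals the past noise to the predictor, uses the monotonicity of the MMSE under side information, and then removes the noise by independence. The case of equality rests on a criterion for tightness of this stage, which is stated there without proof.
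\end{enumerate}
In Section~\ref{sec:proofs} the first stage is replaced by the single identity~\eqref{eq:second}, so only $h''$ is needed rather than all the Taylor coefficients of $h$. The third stage disappears: prediction from noisy data never arises, and nothing about the MMSE is used beyond its definition. Expanding along the input is also what gives Theorem~\ref{thm:scan}, since past outputs do not in general determine the next position of a scan. The longer route has a by-product that ours lacks, namely the intermediate bound of its second stage.

The ingredients of our proof are known individually. The inequality in Lemma~\ref{lem:bit} is the unconditional case of~\cite[Lemma~1]{os15}. Rewritten as $1-h(\alpha*p)\leq(1-2p)^2(1-h(\alpha))$, a form used in~\cite{ord16}, it is also an instance of the strong data processing inequality of Ahlswede and G\'acs~\cite{ag76}. The convexity by which we prove it comes from the comparison of the BSC with the erasure channel. Nair~\cite[Appendix]{nair} notes that $x\mapsto h(x*p)-(1-\epsilon)h(x)$ is convex exactly when $\epsilon\leq4p(1-p)$, where $x$ describes the input and $p$ the noise. Identity~\eqref{eq:second} verifies the boundary case, with the roles of input and noise exchanged. Step~\eqref{eq:drop} is the usual successive decoding bound, and a closely related expansion appears in the proof of~\cite[Theorem~1]{eos24}. Our contribution is the observation that these two elementary steps suffice for Theorem~\ref{thm:main}, for all its cases of equality, and for Theorem~\ref{thm:scan}.

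\end{document}
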